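\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,natbib,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\dH}{d_{\mathrm H}}

\begin{document}

\title[Likelihoods for phylogenies with case counts]{Polynomial-time likelihoods for phylogenies observed together with case counts}
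\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An epidemic is observed through the dated phylogeny of some sequenced hosts and a noisy time series of case counts. We prove that, on average over data drawn from the model, the joint likelihood can be computed with relative error $\varepsilon$ in time polynomial in the population size, the length of the observation period and $1/\varepsilon$. The hidden epidemic can be sampled from its conditional law at the same cost. The result holds for density-dependent models with finitely many host types, under an irreducibility condition on the infected types. It allows non-exponential infectious periods, time-varying rates and serial sampling, and it assumes no stability of the dynamics. On worst-case data the problem is NP-hard. The proof compares the epidemic, on time windows of logarithmic length, with polynomially many branching forests conditioned on the phylogeny.
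\end{abstract}
\maketitle

\section{Introduction}

An epidemic is modelled here by a population of hosts of finitely many types, which may record the age or stage of infection, the location or the immune status. Hosts transmit, change type and are removed at rates that depend on the date and on the current composition of the population. The epidemic starts from one host and is followed for $T$ days. We observe the \emph{reconstructed tree} $\tree$, that is, the dated genealogy of the hosts whose pathogen was sequenced, and a series $Y=(Y_1,\dots,Y_T)$ of reported counts. The types along the tree and all the other hosts are hidden. The probability $Z(D)$ of the data $D=(\tree,Y)$ is the \emph{joint likelihood}.

Our hypotheses, (H1)--(H3) in Section~\ref{sec:model}, say that rates are bounded and vary with the population on a scale $N$, that infected types communicate, and that reporting is noisy.

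\begin{theorem}\label{theo:intro}
Under these hypotheses, with daily steps or in continuous time, there is a randomized algorithm which, given $D$ and $\varepsilon\in(0,1)$, uses at most $(NT/\varepsilon)^C$ operations and returns $\widehat Z(D)$ such that
\[
\E\left|\frac{\widehat Z(D)}{Z(D)}-1\right|\le\varepsilon+\Pro(\text{the population exceeds }N\text{ by time }T).
\]
The expectation is over the algorithm and over $D$ drawn from the model. The constant $C$ does not depend on $N$, $T$ or $\varepsilon$.
\end{theorem}

The same algorithm samples the whole hidden epidemic given the data. The average over $D$ cannot be removed: for one fixed model of our class, it is NP-hard to decide whether $Z(D)>0$.

The computation of $Z(D)$ is the problem that motivated \citet{DL15}. For a splitting tree sampled at a single date, they used a time-reversal duality to describe the population size process given $\tree$, and left the statistical questions open. For the tree alone and without density dependence, the likelihood follows from the branching property \citep{Sta10,SB13,LAS14}. Counts destroy this property, since a reported case may belong to any branch. For the single-type linear birth-death process, the joint law was found by \citet{Gup20} and \citet{Man21}, and \citet{Zar22} gave a fast approximation. Particle filters for nonlinear models were proposed by \citet{Ras11}, with a coalescent approximation, and by \citet{Vau19}, without it.

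The closest work is that of \citet{KLI24}. They derive an exact filter equation for the likelihood of a genealogy under a general discretely structured model, and a sequential Monte Carlo scheme to solve it. The state of their filter contains the types of all current lineages, so it ranges over an exponentially large set. We know of no earlier polynomial bound on the cost of the likelihood for serially sampled trees with several hidden infected types, when either counts or density dependence are present.

Our proof starts, like that of \citet{DL15}, from the fact that a branching forest conditioned on its reconstructed tree is explicit. We use this fact locally in time. On a window of length $\ell$, the epidemic is dominated, up to a factor $N^Ce^{C\ell}$, by one of $N^Ce^{C\ell}$ linear branching forests, even if its deterministic limit is chaotic. The data beyond the window act on it through the population counts, which take polynomially many values, and through the types of the lineages, which do not. These types are forgotten in logarithmic time. We can therefore take $\ell$ logarithmic and chain the windows by resampling, keeping a separate sample for each candidate forest.

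Several tools are borrowed. These are the pruning recursion \citep{Fel81}, unnormalized particle estimates \citep{DM04}, proposals that look ahead or are guided by a simpler process \citep{DBS06,GJL17,MS20}, and Hilbert's metric as a means to prove forgetting \citep{AZ97}. The truncation of weights in Claim~\ref{claim:error} follows \citet{CD18}. A sequential version, which assumes that the proposals cover the target, is due to \citet{Gol26}. The main work here is to construct proposals for which such a coverage property holds (Claim~\ref{claim:cover}).

The exponent $C$ depends on the model and our bounds on it are large, so Theorem~\ref{theo:intro} is a statement about complexity and not a tuned method. Finitely many types accommodate any bounded infectious period counted in days, and any phase-type period in continuous time. For splitting trees with an arbitrary lifetime law in continuous time we prove a weaker bound, which is polynomial in the supercritical case for each fixed $\varepsilon$.

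Section~\ref{sec:prelim} introduces the model and its linear approximations. Section~\ref{sec:results} contains the algorithm, its analysis and the hardness result. Section~\ref{sec:epi} treats examples, continuous time and inference. Two lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Basic notation}
We write $|x|$ for the $\ell^1$ norm. Squares and square roots of vectors are taken coordinatewise, and the \emph{cell} of $x\in\R_+^k$ is $\cell{x}=\lfloor\sqrt x\rfloor\in\N^k$. For a discrete random variable $V$, the symbols $\Pro[V]$ and $\Pro[V\mid U]$ stand for the probability and the conditional probability of the value taken by $V$. The same notation is used for other measures.

\begin{lemma}\label{lemma:markov}
If each $q(\cdot\mid u)$ is a sub-probability and $\delta>0$, then $q(V\mid U)\le\Pro[V\mid U]/\delta$ with probability at least $1-\delta$.
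\end{lemma}
\begin{proof}
The ratio $q(V\mid U)/\Pro[V\mid U]$ has mean at most $1$.
\end{proof}

For nonzero nonnegative vectors $F,F'$ with the same support, Hilbert's distance $\dH(F,F')$ is the maximum of $\log(F_aF'_b/F_bF'_a)$ over $a,b$ in that support. We use the following facts \citep{Bir57}. A nonnegative matrix does not increase $\dH$, provided the images are nonzero. A matrix with entries in $[1/C,C]$ contracts $\dH$ by a factor $\gamma=\gamma(C)<1$. It also maps the nonzero nonnegative vectors into a set of positive vectors of diameter at most $4\log C$.

\subsection{Histories and reconstructed trees}
Fix $d$ types and a subset $\I$ of \emph{infected} types. Each type has a finite set of \emph{events}. An event has an ordered, possibly empty, list of successor types, and it may be a \emph{sequencing} event. The \emph{idle} event of type $a$ has the single successor $a$ and involves no sequencing. Events of types outside $\I$ involve no sequencing and have no infected successor.

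Each day is divided into $m$ steps, and step $n$ leads from generation $n$ to generation $n+1$. Time $t$ means generation $mt$, and day $t$ runs from time $t-1$ to time $t$. A \emph{history} $H$ up to time $t$ is a plane tree, grown from a root of a given infected type, in which each individual of generation less than $mt$ carries an event and has the successors of that event as children. Thus a host who lives through a step appears among its own successors. We denote by $x_n\in\N^d$ the vector of type counts in generation $n$, and put $X_t=x_{mt}$.

A \emph{marked history} at time $t$ is a pair $\omega=(H,A)$, where $A$ is a set of infected individuals present at time $t$. Its reconstructed tree $\tree(\omega)$ is the plane tree formed by the members of $A$, the individuals carrying a sequencing event, and all their ancestors. In this tree, which may be empty, the vertices carrying a sequencing event are flagged, and types and events are erased. The \emph{restriction} of $\omega$ to time $t'<t$ is obtained by cutting $H$ at time $t'$ and marking the vertices of $\tree(\omega)$ present at that time.

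\subsection{Stochastic model}\label{sec:model}
Given the history up to generation $n$, its individuals choose their events independently. One of type $a$ chooses $e$ with probability $p_n(e\mid a,x_n)$, where $p_n(\cdot\mid a,x)$ is defined for all $x\in\R_+^d$. At time $T$, each individual of type $a$ is marked independently with probability $\rho_a\in[0,1]$, with $\rho_a=0$ outside $\I$. This represents sequencing at the final date. We call $\omega_T$ the resulting marked history and $\omega_t$ its restriction to time $t$. We set $\tree=\tree(\omega_T)$ and $\tree_t=\tree(\omega_t)$, which is a function of $\tree$.

Fix also $d'$ \emph{counters}. Each one counts either the events of a given set of non-idle events during a day (incidence), or the individuals of a given set of types at the end of a day (prevalence). Let $B_t\in\N^{d'}$ be their values on day $t$. Given $\omega_T$, the reports $Y_t$ are independent, with laws $g_t(\cdot\mid B_t)$ on a countable set. The data are $D=(\tree,Y)$.

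The family of an infected individual over a time interval is called \emph{clean, with exit type $b$}, if it contains no sequencing event and has exactly one infected member at the end, of type $b$. We assume that for some $\kappa\ge1$ and integers $r\ge1$, $N\ge2$, the following hold.
\begin{itemize}
\item[(H1)] For all $n,a,e,x,x'$,
\[
\sum_{e'\text{ not idle}}p_n(e'\mid a,x)\le\frac\kappa m,\qquad
p_n(e\mid a,x)\le\exp\Big(\frac{\kappa|x-x'|}{N}\Big)\,p_n(e\mid a,x').
\]
\item[(H2)] Weight a family by the product over its events of $p_n^-(e\mid a)=\inf_xp_n(e\mid a,x)$. For all $a,b\in\I$ and $t\le T-r$, the clean families over $[t,t+r]$ with root of type $a$ and exit type $b$ have total weight at least $1/\kappa$.
\item[(H3)] For all $t$ and $c\in\N^{d'}$, $\ \sum_y\max_{B:\cell B=c}g_t(y\mid B)\le\kappa$.
\end{itemize}
The sum in (H3) is the one used in universal coding by \citet{Sht87}. It is bounded when a report does not determine $B$ more precisely than $\sqrt B$.

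We put $\Omega_N=\{|x_n|\le N\text{ for all }n\le mT\}$. The letter $C$ denotes constants that may change from line to line. They depend only on the types, events and counters and on $\kappa$ and $r$, and in particular not on $m$.

\subsection{Linear approximations}\label{sec:linear}
Let $v(e)$ be the vector of type counts of the successors of $e$, let $\mathbf 1_a$ be the unit vector of type $a$, and set
\[
\Phi_n(x)=\sum_ax_a\sum_ep_n(e\mid a,x)\,(v(e)-\mathbf 1_a).
\]
Fix a day $t$ and $c\in\N^d$ with $|c^2|\le N$. On the steps of that day, define
\[
\hat x_{m(t-1)}=c^2,\qquad \hat x_{n+1}=\hat x_n+\Phi_n(\hat x_n),\qquad p^c_n(e\mid a)=p_n(e\mid a,\hat x_n).
\]
The probabilities $p_n^c$ define a linear branching process. Let $z_a\in\R_+^{d+d'}$ be the mean of $W_t=(X_t,B_t)$ in this process when the day starts with one individual of type $a$, and let $u=\sum_ac_a^2z_a$. For $c'\in\N^{d+d'}$ put
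\begin{equation}\label{eq:k}
k_t(c;c')=\prod_{i}\frac1{3\,(1+|c'_i-\cell u_i|)^{2}}.
\end{equation}
Write $k_t=k_t^Xk_t^B$, where the two factors collect the first $d$ and the last $d'$ coordinates. Each is a sub-probability in its second argument. By (H3),
\[
q_t(c;y)=\frac1\kappa\sum_{c'}k^B_t(c;c')\max_{B:\cell B=c'}g_t(y\mid B)
\]
is a sub-probability in $y$.

Now take $c=\cell{X_{t-1}}$. Let $\Lambda_t$ be the product of $p_n(e\mid a,x_n)/p_n^c(e\mid a)$ over all the events of day $t$, and define
\[
\Xi_t=\frac{\kappa\,(1\vee\Lambda_t)}{k_t(c;\cell{W_t})}.
\]
This is the price of replacing day $t$ by its linear approximation, in the sense that
\begin{equation}\label{eq:price}
\frac1{k_t^X(c;\cell{X_t})}\le\Xi_t\qquad\text{and}\qquad\Lambda_t\,g_t(Y_t\mid B_t)\le\Xi_t\,q_t(c;Y_t).
\end{equation}

\section{Results}\label{sec:results}

An \emph{operation} is an arithmetic operation or a comparison of real numbers, the toss of a coin with a given bias, or an evaluation of $p_n$ or $g_t$. For each value $D$ of the data, let $\pi_D$ be the measure on marked histories given by $\pi_D(\omega)=\Pro(D,\ \omega_T=\omega,\ \Omega_N)$.

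\begin{theorem}\label{theo:main}
Assume \textup{(H1)--(H3)}. There is a randomized algorithm which, given $D$ and $\varepsilon\in(0,1)$, uses at most $m(NT/\varepsilon)^C$ operations and returns a finitely supported measure $\hat\pi_D$ with the following property. For every family of functions $f_D$ with values in $[0,1]$,
\[
\sum_D\E\big|\hat\pi_D(f_D)-\pi_D(f_D)\big|\le\varepsilon .
\]
\end{theorem}

In particular the total mass $\widehat Z(D)$ of $\hat\pi_D$ satisfies
\begin{equation}\label{eq:L1}
\sum_D\E\big|\widehat Z(D)-Z(D)\big|\le\varepsilon+\Pro(\Omega_N^c),
\end{equation}
which gives Theorem~\ref{theo:intro} for daily steps. Continuous time is treated in Corollary~\ref{cor:cont}.

\begin{remark}
No lower bound is imposed on the sequencing probabilities, so the tree may contain a handful of hosts or a positive fraction of them. With constant reports, the theorem concerns the likelihood of the tree alone.
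\end{remark}

We need two estimates, whose proofs are given in the Appendix. The first bounds the price of one day.

\begin{lemma}\label{lemma:day}
There is a constant $\alpha>0$ such that, for every $t$,
\[
\E\big[\Xi_t^\alpha\,;\ |x_n|\le N\text{ for }m(t-1)\le n\le mt\ \big|\ \text{history up to time }t-1\big]\le C.
\]
\end{lemma}

For the second, fix a time $t$ and call \emph{periods} the intervals $[t+(i-1)r,t+ir]$, $i\ge1$. A path of $\tree$ is \emph{bare} on a period if each of its vertices in that period, except possibly the last, is unflagged and has exactly one child in $\tree$.

\begin{lemma}\label{lemma:bare}
Let $t+\ell\le T$ and $J\ge1$. The probability that $\Omega_N$ holds and that some path of $\tree$ from time $t$ to time $t+\ell$ is bare on fewer than $J$ periods is at most $C2^JNe^{-\ell/C}$.
\end{lemma}

\subsubsection*{Blocks and labels}
Put $\delta=\varepsilon/(14T)$. Let $J=\lceil C\log N\rceil$, with $C$ large enough for Claim~\ref{claim:forget} below. Choose an integer $\ell\le C\log(NT/\varepsilon)$ for which the bound of Lemma~\ref{lemma:bare} is at most $\delta$. Choose integers $0=t_0<\dots<t_M=T$ with gaps in $[\ell,2\ell)$, or take $M=1$ if $T<\ell$. Block $j$ runs from time $t_{j-1}$ to time $t_j$. By Lemma~\ref{lemma:day} and Markov's inequality, for $K=(C^{2\ell}/\delta)^{1/\alpha}$ and each $j$,
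\begin{equation}\label{eq:K}
\Pro\Big(\Omega_N,\ \prod_{t_{j-1}<t\le t_j}\Xi_t>K\Big)\le\delta .
\end{equation}

The \emph{label} of a marked history at time $t_j$ consists of the cells $c_t=\cell{X_t}$, for $t_{j-1}\le t<t_j$, and of a vector $\eta$. Here $\eta_a$ is the fraction of marked individuals among those of type $a$ at time $t_j$, with $0/0=0$. Let $\Lab_j$ be the set of all $((c_t),\eta)$ such that
\begin{itemize}
\item $|c_t^2|\le N$ for each $t$, and $\prod_{t_{j-1}<t<t_j}k^X_t(c_{t-1};c_t)\ge1/K$;
\item each $\eta_a\in[0,1]$ is a fraction with denominator at most $N$, and $\eta_a=0$ outside $\I$.
\end{itemize}
Since the $k_t^X$ are sub-probabilities, $\Lab_j$ has at most $L=(N+1)^{3d}K$ elements. It can be listed in polynomial time by extending prefixes, because the partial products decrease and the same bound holds for the prefixes of each length. We also set $\Lab_{M+1}=\{*\}$ and $t_{M+1}=T$.

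Let $\lambda_j$ be the label of $\omega_{t_j}$, with $\lambda_{M+1}=*$. Let $\Adm$ be the event that $\Omega_N$ holds and $\lambda_j\in\Lab_j$ for all $j$. By \eqref{eq:price} and \eqref{eq:K},
\begin{equation}\label{eq:adm}
\Pro(\Omega_N\setminus\Adm)\le T\delta .
\end{equation}

Now fix $D$. For marked histories $\omega=(H,A)$ and $\omega'=(H',A')$ at times $t_{j-1}$ and $t_j$, put
\[
G_j(\omega,\omega')=\Pro(H'\mid H)\prod_{t_{j-1}<t\le t_j}g_t\big(Y_t\mid B_t(H')\big)
\]
if $\omega$ is the restriction of $\omega'$ and $\tree(\omega')=\tree_{t_j}$, and $G_j(\omega,\omega')=0$ otherwise. Let $\mu_0$ be the unit mass at the root, marked if and only if $\tree$ is nonempty. Let $\varphi_M(H,A)$ be the probability that the final marking selects $A$. Setting $\mu_j=\mu_{j-1}G_j$ and $\varphi_{j-1}=G_j\varphi_j$, we have
\begin{equation}\label{eq:fb}
\Pro(D,\ \omega_{t_j}=\omega)=\mu_j(\omega)\varphi_j(\omega).
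\end{equation}
Finally, $G_j^\lambda(\omega,\omega')$ denotes $G_j(\omega,\omega')$ times the indicator that $\omega'$ has label $\lambda$ and has at most $N$ individuals in each generation of block $j$.

\subsubsection*{Conditioned forests}
Let $\theta=(\lambda,\lambda')\in\Lab_j\times\Lab_{j+1}$ and $s=t_{j+1}$. The \emph{$\theta$-forest} is the linear branching process on $[t_{j-1},s]$ that uses $p^{c_{t-1}}$ on day $t$, the cells being read from $\theta$. At time $s$ its individuals are marked independently, with the probabilities $\eta_a$ read from $\lambda'$ if $j<M$, and with the probabilities $\rho_a$ if $j=M$.

Given $\omega=(H,A)$ at time $t_{j-1}$, continue $H$ by the $\theta$-forest. Let $\psi^\theta(\omega)$ be the probability that the resulting marked history has reconstructed tree $\tree_s$ and restriction $\omega$. Let $\Gamma^\theta(\omega,\cdot)$ be the law of its restriction to time $t_j$, conditional on that event.

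These objects are obtained by pruning. Let $\tau$ be the empty tree or the subtree of $\tree_s$ above a vertex of generation $n$. Let $F_{n,\tau}(a)$ be the probability that an individual of type $a$ in generation $n$ of the $\theta$-forest has reconstructed subtree $\tau$. At time $s$ this is the marking probability or its complement. At earlier generations, with $c$ the cell used on the day of step $n$,
\begin{equation}\label{eq:prune}
F_{n,\tau}(a)=\sum_ep^c_n(e\mid a)\sum_{(\tau_i)}\prod_iF_{n+1,\tau_i}(a_i).
\end{equation}
Here $e$ ranges over the sequencing events if the root of $\tau$ is flagged, and over the other events otherwise. The $a_i$ are the successor types of $e$. The inner sum is over the lists $(\tau_i)$ obtained by inserting empty trees into the list of subtrees above the root of $\tau$. When $\tree(\omega)=\tree_{t_{j-1}}$, the number $\psi^\theta(\omega)$ is a product of such terms, one for each individual present. Choosing summands of \eqref{eq:prune} in proportion to their values, forward in time, samples from $\Gamma^\theta(\omega,\cdot)$ and gives the probability of the sample.

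\subsubsection*{The algorithm}
If some generation of $\tree$ has more than $N$ vertices, return $0$. Otherwise we build a random measure $\hat\mu_j^{\lambda'}$ for each $j$ and each $\lambda'\in\Lab_{j+1}$, starting from $\hat\mu_0^\lambda=\mu_0$. Let $R$ be an integer to be chosen. For $j=1,\dots,M$ and each $\theta=(\lambda,\lambda')\in\Lab_j\times\Lab_{j+1}$ with $\hat\mu_{j-1}^\lambda(\psi^\theta)>0$, repeat the following $R$ times independently.
\begin{enumerate}
\item Draw $\omega$ with probability proportional to $\hat\mu^\lambda_{j-1}(\omega)\psi^\theta(\omega)$.
\item Draw $\omega'$ from $\Gamma^\theta(\omega,\cdot)$, and discard it as soon as its population exceeds $N$.
\item Add to $\hat\mu_j^{\lambda'}$ an atom at $\omega'$ of mass
\[
\frac{\hat\mu^\lambda_{j-1}(\psi^\theta)}{R}\cdot\frac{G_j^\lambda(\omega,\omega')}{\psi^\theta(\omega)\Gamma^\theta(\omega,\omega')}.
\]
\end{enumerate}
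The output is $\hat\pi_D(\omega)=\hat\mu_M^*(\omega)\varphi_M(\omega)$. Note that the label $\lambda'$ is only a guess about the next block. The guess is checked one stage later, by the indicator in $G_{j+1}^{\lambda'}$.

\medskip
To analyse stage $j$, we introduce a sub-probability $\Q^\theta$ for the variable $O=(\omega_s,Y_1,\dots,Y_s)$, where $s=t_{j+1}$. Up to time $t_{j-1}$, the history and the reports have their law under $\Pro$. The history is then continued and marked as the $\theta$-forest, and the remaining reports are independent of everything else, with weights $q_t(c_{t-1};\cdot)$. Put $D_s=(\tree_s,Y_1,\dots,Y_s)$. When $\Q^\theta[D_s]>0$, the conditional law of $\omega_{t_j}$ given $D_s$ under $\Q^\theta$ is
\begin{equation}\label{eq:nu}
\nu^\theta(\omega')=\frac{\mu_{j-1}(\omega)\psi^\theta(\omega)\Gamma^\theta(\omega,\omega')}{\mu_{j-1}(\psi^\theta)},
\end{equation}
where $\omega$ is the restriction of $\omega'$. We take \eqref{eq:nu} as a definition in all cases, with $0/0=0$. This is the law from which the algorithm would draw if its previous stage were exact.

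Let $\sigma$ be the ordered list of the types of the marked individuals at time $s$. We first show that it has little influence one block earlier.

\begin{claim}\label{claim:forget}
Let $j<M$. Suppose that $\tree_s$ has at most $N$ vertices at time $s$, and that each of its paths from time $t_j$ to time $s$ is bare on at least $J$ of the periods counted from $t_j$. If $\Q^\theta[D_s,\sigma]>0$, then
\[
\Q^\theta[\omega_{t_j}\mid D_s,\sigma]\le2\,\nu^\theta(\omega_{t_j}).
\]
\end{claim}
\begin{proof}
For a vertex $v$ of $\tree_s$ and $a\in\I$, let $F_v^\sigma(a)$ be the probability that an individual of type $a$ generates the subtree above $v$, with the types at time $s$ prescribed by $\sigma$. These vectors obey the recursion \eqref{eq:prune}. By the branching property, for $\omega=(H,A)$ with $\tree(\omega)=\tree_{t_j}$,
\begin{equation}\label{eq:factor}
\Q^\theta(\omega_{t_j}=\omega,\ D_s,\ \sigma)=w(\omega)\prod_{v\in A}F_v^\sigma(\text{type of }v),
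\end{equation}
where $w$ does not depend on $\sigma$.

Along a bare period, the recursion multiplies the vector by a matrix indexed by $\I\times\I$. Its entries are at least $1/\kappa$. This follows from (H2), since $p_n^c\ge p_n^-$ and non-infected individuals always have an empty reconstructed subtree. Its entries are at most the mean size of a family after $r$ days, which is at most $C$ by (H1).

On each path from time $t_j$ to time $s$, select the vertex at which the $J$-th bare period begins. No selected vertex is an ancestor of another, so there are at most $N$ of them. The vectors in \eqref{eq:factor} depend on $\sigma$ only through the vectors at the selected vertices, and do so multilinearly.

Let $\sigma'$ be another list with $\Q^\theta(D_s,\sigma')>0$. At a selected vertex, the vectors for $\sigma$ and $\sigma'$ are nonzero images under one of the above matrices. They are therefore positive and at Hilbert distance at most $C$. Replace one by the other, one selected vertex at a time. Each replacement reaches time $t_j$ through a product of nonnegative matrices, $J-1$ of which contract by $\gamma$. Hence
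\[
\sum_{v\text{ at time }t_j}\dH(F_v^\sigma,F_v^{\sigma'})\le CN\gamma^{J-1}\le\log2,
\]
by the choice of $J$. By \eqref{eq:factor}, the conditional laws of $\omega_{t_j}$ given $(D_s,\sigma)$ and given $(D_s,\sigma')$ are within a factor $2$ of each other. Averaging over $\sigma'$ gives the claim.
\end{proof}

Put
\[
\delta'=\frac{\delta}{L^2},\qquad K_1=K^2(N+1)^d,\qquad K'=\frac{2K_1(N+1)^d}{\delta\,\delta'^2}.
\]
We say that a marked history $\omega'$ at time $t_j$ is \emph{covered} by $\theta$ if
\[
\Pro(\omega_{t_j}=\omega'\mid D)\le K'\nu^\theta(\omega').
\]

\begin{claim}\label{claim:cover}
For each $j$, $\ \Pro\big(\Adm,\ \omega_{t_j}\text{ is not covered by }(\lambda_j,\lambda_{j+1})\big)\le6\delta$.
\end{claim}
\begin{proof}
Suppose first that $j<M$. We work on $\Adm$, and write $\omega=\omega_{t_j}$ and $\Q=\Q^{(\lambda_j,\lambda_{j+1})}$.

Given the history and the reports up to time $s$, individuals of the same type have exchangeable futures. If $n_a$ individuals have type $a$ and $i_a$ of them are marked, the conditional probability of the marked set is thus at most
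\[
\prod_a\binom{n_a}{i_a}^{-1}\le(N+1)^d\prod_a\eta_a^{i_a}(1-\eta_a)^{n_a-i_a},\qquad\eta_a=\frac{i_a}{n_a}.
\]
The inequality holds because $i_a$ is a mode of the binomial law with parameters $n_a$ and $\eta_a$. Combine this with \eqref{eq:price}, and with \eqref{eq:K} for blocks $j$ and $j+1$. Outside an event of probability $2\delta$, we obtain
\begin{equation}\label{eq:dom}
\Pro[O]\le K_1\Q[O].
\end{equation}

The variable $U=(\omega,D_s,\sigma,X_s)$ is a function of $O$. By Lemma~\ref{lemma:markov}, each of the following inequalities fails on $\Adm$ with probability at most $\delta$:
\begin{align}
\Pro[\omega\mid D]&\le\Pro[\omega\mid D,\sigma,X_s]/\delta,\label{eq:m1}\\
\Q[O\mid U]&\le\Pro[O\mid U]/\delta',\label{eq:m2}\\
(N+1)^{-d}\,\Q[D_s,\sigma]&\le\Pro[D_s,\sigma,X_s]/\delta'.\label{eq:m3}
\end{align}
For the last two, we apply the lemma to each of the at most $L^2$ measures $\Q^\theta$ and take a union bound. In \eqref{eq:m3} we also use that $X_s\in\{0,\dots,N\}^d$. From \eqref{eq:dom} and \eqref{eq:m2},
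\[
\Pro[U]=\frac{\Pro[O]}{\Pro[O\mid U]}\le\frac{K_1}{\delta'}\,\Q[U]\le\frac{K_1}{\delta'}\,\Q[\omega,D_s,\sigma].
\]

The data $D$ consist of $D_s$, the ordered list of the subtrees of $\tree$ above time $s$, and the reports after time $s$. By the Markov property and exchangeability, the law of the last two items given $O$ depends only on $(\sigma,X_s)$. Using \eqref{eq:m3}, we get
\[
\Pro[\omega\mid D,\sigma,X_s]=\frac{\Pro[U]}{\Pro[D_s,\sigma,X_s]}\le\frac{K_1(N+1)^d}{\delta'^2}\,\Q[\omega\mid D_s,\sigma].
\]
By \eqref{eq:dom} we have $\Q[D_s,\sigma]>0$. By Lemma~\ref{lemma:bare}, Claim~\ref{claim:forget} then applies outside a further event of probability $\delta$. Together with \eqref{eq:m1}, it shows that $\omega$ is covered.

If $j=M$, then $D_s=D$ and the final marking is the same under $\Pro$ and $\Q$. Thus $\Pro[O]\le K\Q[O]$ and $\Q[D]\le\Pro[D]/\delta'$ outside an event of probability $2\delta$. These give $\Pro[\omega\mid D]\le(K/\delta')\,\Q[\omega\mid D]$, as required.
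\end{proof}

It remains to check that the errors of the successive stages only add up. Define $\mu'_0=\mu_0$ and $\mu'_j=\mu'_{j-1}\sum_{\lambda\in\Lab_j}G_j^\lambda$, so that $\mu'_M(\omega)\varphi_M(\omega)=\Pro(D,\ \omega_T=\omega,\ \Adm)$. Let $b_j(D)$ be the probability that the data equal $D$ and that the event of Claim~\ref{claim:cover} occurs.

\begin{claim}\label{claim:error}
For every $D$ and every $f$ with values in $[0,1]$,
\[
\E\big|\hat\pi_D(f)-\mu'_M(f\varphi_M)\big|\le\sum_{j=1}^M\Big(\frac{L^2K'Z(D)}{\sqrt R}+2b_j(D)\Big).
\]
\end{claim}
\begin{proof}
Given the previous stages, the expected mass that $\theta=(\lambda,\lambda')$ places at $\omega'$ is $\hat\mu_{j-1}^\lambda(\omega)G_j^\lambda(\omega,\omega')$ if $\psi^\theta(\omega)\Gamma^\theta(\omega,\omega')>0$, and zero otherwise. By induction,
\begin{equation}\label{eq:mean}
\E\,\hat\mu_j^{\lambda'}\le\mu'_j\le\mu_j .
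\end{equation}
This settles the case $Z(D)=0$, so assume $Z=Z(D)>0$. Put
\[
h_M^*=f\varphi_M,\qquad h_{j-1}^\lambda=G_j^\lambda\sum_{\lambda'\in\Lab_{j+1}}h_j^{\lambda'},\qquad V_j=\sum_{\lambda'\in\Lab_{j+1}}\hat\mu_j^{\lambda'}(h_j^{\lambda'}).
\]
Then $\sum_{\lambda'}h_j^{\lambda'}\le\varphi_j$, $V_0=\mu'_M(f\varphi_M)$ and $V_M=\hat\pi_D(f)$. Moreover,
\[
V_{j-1}=\sum_{\theta=(\lambda,\lambda')}\ \sum_{\omega'}\hat\mu_{j-1}^\lambda(\omega)\,G_j^\lambda(\omega,\omega')\,h_j^{\lambda'}(\omega'),
\]
where $\omega$ is the restriction of $\omega'$. Split this sum, and the sum over atoms that defines $V_j$, according to whether $\omega'$ is covered by $\theta$. By \eqref{eq:mean}, each of the two uncovered parts has mean at most $b_j(D)$.

Suppose that $\omega'$ is covered by $\theta$ and that its term in $V_{j-1}$ is positive. Then $\mu_j(\omega')\varphi_j(\omega')>0$, so $\nu^\theta(\omega')>0$. By \eqref{eq:fb} and \eqref{eq:nu},
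\[
\frac{G_j^\lambda(\omega,\omega')\,h_j^{\lambda'}(\omega')}{\psi^\theta(\omega)\Gamma^\theta(\omega,\omega')}\le\frac{K'Z}{\mu_{j-1}(\psi^\theta)} .
\]
Given the previous stages, the covered contribution of $\theta$ to $V_j$ is therefore an average of $R$ independent nonnegative variables bounded by $K'Z\,\hat\mu_{j-1}^\lambda(\psi^\theta)/\mu_{j-1}(\psi^\theta)$. Its conditional mean is the covered contribution of $\theta$ to $V_{j-1}$. By \eqref{eq:mean}, the two differ by at most $K'Z/\sqrt R$ in $L^1$. Summing over $\theta$ and $j$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $R=\lceil(L^2K'/\delta)^2\rceil$ and sum Claim~\ref{claim:error} over $D$. Since $M\le T$, Claim~\ref{claim:cover} bounds the result by $13T\delta$. By \eqref{eq:adm}, replacing $\mu'_M(f_D\varphi_M)$ by $\pi_D(f_D)$ adds at most $T\delta$. The total is $14T\delta=\varepsilon$.

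Because $\ell\le C\log(NT/\varepsilon)$, the numbers $K$, $L$, $K'$ and $R$ are at most $(NT/\varepsilon)^C$. There are at most $TL^2$ pairs $(j,\theta)$, and each measure $\hat\mu_j^{\lambda'}$ has at most $LR$ atoms. One pruning pass or one draw from $\Gamma^\theta$ takes at most $Cm\ell N$ operations. The bound on the running time follows.
\end{proof}

We close this section by showing that some restriction to typical data is necessary.

\begin{proposition}\label{prop:hard}
There is a fixed time-homogeneous model with two types, satisfying \textup{(H1)--(H3)} for every $N$, for which it is NP-hard to decide whether $Z(D)>0$. Hence it is NP-hard to approximate $Z(D)$ within any factor on all data.
\end{proposition}
\begin{proof}
Take $m=1$, two infected types $0$ and $1$, and $\rho_0=\rho_1=1$. An individual of type $a$ chooses uniformly among six events. Three involve no sequencing, and have successors $(0)$, $(1)$ and $(a,a)$. Three are sequencing events, and have successors $(a)$, $(1-a,1-a)$ and none. Let $B_t$ count the last event for type $1$, and let $Y_t$ be binomial with parameters $B_t$ and $1/2$. Then (H1) and (H2) hold with $r=1$, and (H3) is checked in the next section.

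Every individual belongs to $\tree$. The flags and out-degrees reveal all the events, except that the child of an unflagged vertex of out-degree one may have either type. The other events keep, copy, negate or terminate a lineage.

Given a 3-SAT formula, copy the root into one lineage per variable, and give each of these lineages one unflagged vertex of out-degree one. By copying and negating, produce one lineage for each occurrence of a literal. Give each clause its own day, and terminate the lineages of its literals on that day. Keep all other lineages until time $T$. Set $Y_t=1$ on the days of the clauses and $Y_t=0$ otherwise. These data have polynomial size. They have positive probability if and only if the free types can be chosen so that each clause has a literal of type $1$.
\end{proof}

\section{Epidemiology}\label{sec:epi}

We first indicate which models satisfy the hypotheses. For one counter, the sum in (H3) is at most $1$ plus the sum of the total variation distances between $g_t(\cdot\mid B)$ and $g_t(\cdot\mid B+1)$, over consecutive values in the cell. So (H3) holds if these distances are $O((1+B)^{-1/2})$. This is the case for binomial reporting with probability bounded away from $1$, and for Poisson or negative binomial reporting (with fixed shape) whose mean is a bounded multiple of $B$. For several independently reported counters, the sums multiply.

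Phylogenies usually come without a plane order. In that case, let the model list the successors of each event in uniformly random order, and embed the observed tree uniformly at random. This divides the likelihood by the number of embeddings, which does not involve the parameters.

With $m=1$, we obtain the daily version of a splitting tree whose lifetimes have any law with largest value $a_{\max}$. The types are the ages $1,\dots,a_{\max}$. Each day a host infects a new host with a probability bounded away from $0$ and $1$, and is sequenced with a probability bounded away from $1$. The probability of infection may depend on the age, on the date and, as (H1) allows, on the population. Then (H2) holds with $r=2a_{\max}$. Indeed, to exit at age $b$, pass the infection on daily for $a_{\max}-b+1$ days, let the last of these hosts infect on its day of age $a_{\max}$, and let the new host reach age $b$.

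In continuous time, an individual of type $a$ undergoes a non-idle event $e$ at a rate $\beta_t(e\mid a,x)$ during day $t$. We then read (H1) as the same inequalities for the rates, with $\kappa$ in place of $\kappa/m$. We read (H2) as follows: for all $a,b\in\I$, one individual of type $a$ can be turned into a population whose only infected member has type $b$, by finitely many non-sequencing events whose rates are always at least $1/\kappa$. The likelihood is now a density in the dates of the branching and flagged vertices.

\begin{corollary}\label{cor:cont}
In continuous time, \eqref{eq:L1} holds with an integral over the dates, and $\widehat Z(D)$ is computed in $(NT/\varepsilon)^C$ operations.
\end{corollary}
\begin{proof}
Give each non-idle event the probability $\beta_t/m$ per step. For large $m$ this model satisfies (H1). It also satisfies (H2) with $r=1$ and a constant independent of $m$. Indeed, a fixed sequence of $i$ events can be placed in a day in $\binom mi$ ways, each of weight at least $m^{-i}/C$.

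Give each event a uniform date in its step. From a population of size at most $N$, one step of the two processes can be coupled except with probability $CN^2/m^2$. So their laws restricted to $\Omega_N$ differ by at most $CN^2T/m$ in $L^1$. In the discrete model, the density of data with $i$ dates is $m^i$ times the probability of the rounded data. Take $m=\lceil CN^2T/\varepsilon\rceil$ and apply Theorem~\ref{theo:main} with $\varepsilon/2$.
\end{proof}

This includes splitting trees with phase-type lifetimes. It also includes SIS, SIR, SEIR and SEIRS models with Erlang stages, seasonal rates and several connected communities, with one adjustment. The susceptible fraction, which is $1-|x|/N$ for one community, must be replaced by its maximum with a fixed $s_0>0$. For the unmodified model, the error bound is then $\varepsilon$ plus twice the probability that a susceptible fraction falls below $s_0$.

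The average guarantee is the one needed for the questions of \citet{DL15}, namely the reconstruction of the hidden epidemic and likelihood-based inference. We state this in the setting of Theorem~\ref{theo:main}.

\begin{corollary}
Let $\varepsilon'\ge\varepsilon+\Pro(\Omega_N^c)$.
\begin{enumerate}
\item[(i)] Draw a marked history in proportion to $\hat\pi_D$, or arbitrarily if $\hat\pi_D=0$. On average over $D$, its law is within $2\varepsilon'$ in total variation of the law of $\omega_T$ given $D$.
\item[(ii)] Consider $n$ models, with likelihoods $Z_i$ and estimates $\widehat Z_i$, for each of which the error in \eqref{eq:L1} is at most $\varepsilon'$. For any prior, the posterior computed from the $\widehat Z_i$ is within $\varepsilon'$ of the true posterior in total variation, on average over the prior and the data.
\item[(iii)] Let $\zeta>0$. Whichever of these $n$ models generates $D$, with probability at least $1-n\varepsilon'/\zeta$, every maximizer of $\widehat Z_i(D)$ has likelihood at least $(1-2\zeta)\max_iZ_i(D)$.
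\end{enumerate}
\end{corollary}
\begin{proof}
For (i), let $f$ be an indicator, which may depend on $D$, and let $Z_f=Z\,\E[f(\omega_T)\mid D]$. Then
\[
\big|Z\,\hat\pi_D(f)/\widehat Z-Z_f\big|\le|\hat\pi_D(f)-Z_f|+|\widehat Z-Z|,
\]
and the right side is at least $Z$ when $\widehat Z=0$. Take expectations and sum over $D$. For (ii), with prior weights $w_i$, the total variation distance is at most $\sum_iw_i|\widehat Z_i-Z_i|/\sum_iw_iZ_i$, and the denominator is the probability of $D$. For (iii), if model $i_0$ is the true one, then $\sum_i|\widehat Z_i-Z_i|/Z_{i_0}$ has mean at most $n\varepsilon'$. Apply Markov's inequality.
\end{proof}

Finally we return to a splitting tree in continuous time, with one ancestor, a constant birth rate and an arbitrary lifetime law. Let $\xi_t$ be its population size, and let $B_t$ be the pair formed by $\xi_t$ and the number of births during day $t$. Let $\tree$ be its reconstructed tree under any sampling scheme. The joint likelihood is the likelihood of $\tree$ times $\Pro[Y\mid\tree]$, and the second factor is the difficult one. Write $g(Y\mid B)=\prod_tg_t(Y_t\mid B_t)$. In the next statement, $C$ depends on the birth rate, the lifetime law and $\kappa$.

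\begin{proposition}\label{prop:split}
Assume \textup{(H3)}. Let $B^{(1)},\dots,B^{(R)}$ be independent draws from the law of $B$ given $\tree$. If $R\ge(C/\varepsilon)^{4T+4}$, then
\[
\E\left|\frac1R\sum_{i=1}^R\frac{g(Y\mid B^{(i)})}{\Pro[Y\mid\tree]}-1\right|\le\varepsilon .
\]
\end{proposition}

In the supercritical case $\E\xi_T$ grows exponentially in $T$. For fixed $\varepsilon$, the required number of conditioned trees is then a power of the expected population size.

\begin{proof}
Given $\xi_{t-1}=n\ge1$, the residual lifetimes of the living individuals, listed in contour order, are independent. Their laws do not depend on $n$, and all but the first have the same law. This follows from the strong Markov property of the contour process at its successive passages above level $t-1$ \citep{Lam10}.

Let $\chi$ be the contribution to one coordinate of $B_t$ of an individual with residual lifetime $\zeta$. By comparison with a Yule process, $\E\chi^2\le C\,\E(\zeta\wedge1)$. Since the family of a newborn survives for a day with positive probability, $\E\chi\ge\E(\zeta\wedge1)/C$. So each coordinate of $B_t$ has conditional variance at most $C$ times its conditional mean. That mean has the form $z'+(n-1)z$ with $z,z'\le C$.

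Let $u$ be the conditional mean of $B_t$ evaluated at $\cell n^2$ in place of $n$, with $u=0$ if $n=0$. By \eqref{eq:sqrt} below, $S_t=\sum_i(\sqrt{B_{t,i}}-\sqrt{u_i})^2$ has mean at most $C$. Define $k_t$ from $u$ by \eqref{eq:k}. As $u$ depends only on $t$ and $\cell{B_{t-1}}$, with $B_0=(1,0)$, the formula
\[
q(y)=\sum_{c_1,\dots,c_T}\ \prod_t\frac{k_t(c_{t-1};c_t)}\kappa\max_{B:\cell B=c_t}g_t(y_t\mid B),\qquad c_0=\cell{B_0},
\]
defines a sub-probability. Let $\bar S$ be the average of the $S_t$. By the inequality of arithmetic and geometric means,
\[
g(Y\mid B)\le q(Y)\prod_tC(1+S_t)^2\le q(Y)\big(C(1+\bar S)\big)^{2T}.
\]
Put $\delta=\varepsilon/5$ and $K=(C/\delta)^{2T+1}$. By Markov's inequality and Lemma~\ref{lemma:markov}, we have $g(Y\mid B)\le K\,\Pro[Y\mid\tree]$ with probability at least $1-2\delta$. Equivalently, the weight $w=g(Y\mid B^{(1)})/\Pro[Y\mid\tree]$ satisfies $\E[w;w>K]\le2\delta$. This weight has mean $1$ given $(\tree,Y)$. Splitting it at $K$ bounds the error by $K/\sqrt R+4\delta\le\varepsilon$.
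\end{proof}

\appendix
\section{Remaining proofs}

\begin{proof}[Proof of Lemma~\ref{lemma:day}]
Condition on the history up to time $t-1$, and number the generations of the day from $0$ to $m$. We may assume $|x_0|\le N$. Let $c=\cell{x_0}$, and let $\tau$ be the first $n$ with $|x_n|>N$. Write $\hat\E$ for expectation in the linear process $p^c$ started from $x_0$, and drop the index $t$. By (H1), the probabilities $p_n(\cdot\mid a,x)$ and $p_n^c(\cdot\mid a)$ have the same support.

\smallskip
\emph{The likelihood ratio.} By (H1), we have $|\hat x_n|\le CN$, and the function $\Phi_n$ is $(C/m)$-Lipschitz on $\{|x|\le CN\}$. Also $|x_0-\hat x_0|\le C\sqrt N$. Define
\[
\mathcal M_n=\sum_{i<n\wedge\tau}\big(x_{i+1}-x_i-\Phi_i(x_i)\big),\qquad\Delta=\max_{n<m\wedge\tau}|x_n-\hat x_n|.
\]
Gronwall's lemma gives $\Delta\le C(\sqrt N+\max_n|\mathcal M_n|)$. Conditionally on the past, each coordinate of an increment of $\mathcal M$ is a sum of at most $N$ independent, centred, bounded variables of variance at most $C/m$. Its Laplace transform at $y\in[-1,1]$ is therefore at most $\exp(Cy^2N/m)$. The maximal inequality for the exponential supermartingale, together with $\Delta\le CN$, yields
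\begin{equation}\label{eq:gauss}
\Pro(\Delta>y)\le C\exp\big(-y^2/(CN)\big),\qquad y\ge0 .
\end{equation}

For $n<\tau$, put $p=p_n(\cdot\mid a,x_n)$ and $\hat p=p_n^c(\cdot\mid a)$. By (H1),
\[
\sum_e\frac{p(e)^2}{\hat p(e)}-1\le\max_e\Big|\frac{p(e)}{\hat p(e)}-1\Big|\sum_e|p(e)-\hat p(e)|\le\frac{C|x_n-\hat x_n|^2}{N^2m}.
\]
Let $\beta\in(0,1/2]$. By Jensen's inequality, the factor of $\Lambda^{2\beta}$ coming from step $n$ has conditional mean at most $\exp(C\beta|x_n-\hat x_n|^2/(Nm))$. Dividing each factor by this bound gives a supermartingale, so
\[
\E\big[\Lambda^{2\beta}\exp(-C\beta\Delta^2/N);\ \tau>m\big]\le1 .
\]
For a small constant $\beta$, the Cauchy--Schwarz inequality and \eqref{eq:gauss} now give
\begin{equation}\label{eq:Lambda}
\hat\E[\Lambda^{1+\beta};\ \tau>m]=\E[\Lambda^\beta;\ \tau>m]\le C .
\end{equation}

\smallskip
\emph{The counts.} In the linear process, let $\chi$ be the contribution of one initial individual to one coordinate of $W$. By (H1), $\hat\E\chi\le C$. We claim that
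\begin{equation}\label{eq:second}
\hat\E\chi^2\le C\,\hat\E\chi .
\end{equation}
If $m<2\kappa$, then $\chi$ is bounded and this is clear. Assume $m\ge2\kappa$.

A \emph{line} is a sequence of events and chosen successors leading from the initial individual to something counted by $\chi$. It ends with a counted event, or with an individual of a counted type in generation $m$. Let $w(l)$ be the product of the probabilities of the events of a line $l$, and let $\iota(l)$ be the number of these events that are not idle. Then $\hat\E\chi=\sum_lw(l)$. Given that $l$ is present, other families are attached to it only at non-idle events, and each contributes at most $C$ in mean. Hence
\[
\hat\E\chi^2\le C\sum_l(1+\iota(l))\,w(l)\le C\sum_l2^{\iota(l)}w(l).
\]

We now erase the loops in the sequence of types of $l$. Keep the step at which $l$ leaves its initial type for the last time, then the step at which it leaves the new type for the last time, and so on. Stop as soon as the current type is that of the last individual of $l$. Keep also the counted event, if there is one, and make all the other steps idle. The result is a line $l'$ with $\iota(l')\le d$.

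Sum $2^{\iota(l)}w(l)$ over the lines with a given erasure $l'$. Each step that is not kept contributes a factor at most $1+C/m$. The sum is thus at most $2^d(1+C/m)^m$ times the product of the probabilities of the kept events. The idle steps of $l'$ have total weight at least $(1-\kappa/m)^m\ge4^{-\kappa}$, so this is at most $Cw(l')$. This proves \eqref{eq:second}.

By independence, each coordinate $W_i$ has variance at most $C\,\hat\E W_i$. Any nonnegative variable $V$ with positive mean satisfies
\begin{equation}\label{eq:sqrt}
\E\big(\sqrt V-\sqrt{\E V}\big)^2\le\operatorname{Var}(V)/\E V .
\end{equation}
Moreover $\hat\E W_i=\sum_ax_{0,a}z_{a,i}$, so the triangle inequality in a weighted $\ell^2$ norm gives
\[
\Big|\sqrt{\hat\E W_i}-\sqrt{u_i}\Big|\le\Big(\sum_az_{a,i}\big(\sqrt{x_{0,a}}-c_a\big)^2\Big)^{1/2}\le C .
\]
Therefore $S=\sum_i(\sqrt{W_i}-\sqrt{u_i})^2$ satisfies $\hat\E S\le C$.

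\smallskip
\emph{Conclusion.} By \eqref{eq:k}, $1/k(c;\cell W)\le C(1+S)^{d+d'}$. Hence
\[
\E[\Xi^\alpha;\ \tau>m]\le C\,\hat\E\big[(1\vee\Lambda)^{1+\alpha}(1+S)^{\alpha(d+d')};\ \tau>m\big].
\]
Choose $\alpha\in(0,\beta)$ so small that $\alpha(d+d')(1+\beta)\le\beta-\alpha$. Apply H\"older's inequality with exponents $(1+\beta)/(1+\alpha)$ and $(1+\beta)/(\beta-\alpha)$. By \eqref{eq:Lambda} and the bound on $\hat\E S$, the right side is at most $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:bare}]
Let $h=\lfloor\ell/r\rfloor$. We may assume $h\ge1$. For $i\le h$, let $\mathfrak F_i$ be the multiset of the families, over period $i$, of the individuals present at the beginning of that period. Call the period \emph{favourable} if, for each $b\in\I$, at least a fraction $c_1$ of the individuals of type $b$ present at its end belong to clean families. We first show that, for suitable constants $c_1,c_2>0$, each period is favourable with conditional probability at least $c_2$ given the past.

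Let each individual choose its event in two stages. At the first stage it chooses $e$ with probability $p_n^-(e\mid a)$, independently of the rest of the population. If no event is chosen, it uses the remaining mass of $p_n(\cdot\mid a,x_n)$. Consider the property that a family is clean with exit type $b$ and uses only first stages. By (H2), the families of the $n_0$ infected individuals present at the beginning of the period have this property independently, each with probability at least $1/\kappa$.

Suppose that $n_0$ exceeds a large constant. With probability at least $3/4$, there are at least $n_0/(2\kappa)$ clean families of each exit type. By (H1) and Markov's inequality, with probability at least $3/4$ there are at most $Cn_0$ infected individuals at the end. If instead $n_0$ is bounded, then all the infected families are clean with probability at least $\kappa^{-n_0}$. This proves the assertion.

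Next we read the genealogy backward in time. Condition on the history up to time $t$ and on $\mathfrak F_1,\dots,\mathfrak F_h$, and number the members of each multiset arbitrarily. A history is assembled by matching, type by type, the roots in $\mathfrak F_i$ with the individuals present at the beginning of period $i$. All histories obtained in this way have the same probability, because the counts $x_n$ are determined by the multisets. Each of them arises from the same number of matchings. So we may take the matchings to be independent and uniform.

Fix an infected individual at the end of a family in $\mathfrak F_h$, and reveal the matchings from the last to the first. For $i<h$, its ancestor at the end of period $i$ is uniform among the individuals of the required type. If the period is favourable, this ancestor belongs to a clean family with conditional probability at least $c_1$. Let $I$ be the number of clean families met by the ancestral line, and let $I'$ be the number of favourable periods among the first $h-1$. The conditional mean of $2^{-I}$ is then at most $(1-c_1/2)^{I'}$. By the first part of the proof,
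\[
\E(1-c_1/2)^{I'}\le(1-c_1c_2/2)^{h-1}.
\]

On $\Omega_N$ there are at most $N$ individuals at the end of period $h$. By Markov's inequality and a union bound, the probability that $\Omega_N$ holds and that some infected individual among them has $I<J$ is at most $2^JN(1-c_1c_2/2)^{h-1}$. Finally, all vertices of $\tree$ are infected, and a path of $\tree$ that goes through a clean family is bare on the corresponding period. The lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Atar and Zeitouni(1997)]{AZ97}
R.~Atar and O.~Zeitouni. Exponential stability for nonlinear filtering. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{33} (1997).

\bibitem[Birkhoff(1957)]{Bir57}
G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} \textbf{85} (1957).

\bibitem[Chatterjee and Diaconis(2018)]{CD18}
S.~Chatterjee and P.~Diaconis. The sample size required in importance sampling. \emph{Ann. Appl. Probab.} \textbf{28} (2018).

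\bibitem[D\'avila Felipe and Lambert(2015)]{DL15}
M.~D\'avila Felipe and A.~Lambert. Time reversal dualities for some random forests. \emph{ALEA} \textbf{12} (2015). arXiv:1409.6040.

\bibitem[Del Moral(2004)]{DM04}
P.~Del Moral. \emph{Feynman--Kac Formulae}. Springer (2004).

\bibitem[Doucet et al.(2006)]{DBS06}
A.~Doucet, M.~Briers and S.~S\'en\'ecal. Efficient block sampling strategies for sequential Monte Carlo methods. \emph{J. Comput. Graph. Statist.} \textbf{15} (2006).

\bibitem[Felsenstein(1981)]{Fel81}
J.~Felsenstein. Evolutionary trees from DNA sequences: a maximum likelihood approach. \emph{J. Mol. Evol.} \textbf{17} (1981).

\bibitem[Golowich et al.(2026)]{Gol26}
N.~Golowich, F.~Chen, D.~Rohatgi, R.~Singhal, C.~Domingo-Enrich, D.~J. Foster and A.~Krishnamurthy. Reject, resample, repeat: understanding parallel reasoning in language model inference. arXiv:2603.07887 (2026).

\bibitem[Guarniero et al.(2017)]{GJL17}
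P.~Guarniero, A.~M. Johansen and A.~Lee. The iterated auxiliary particle filter. \emph{J. Amer. Statist. Assoc.} \textbf{112} (2017).

\bibitem[Gupta et al.(2020)]{Gup20}
A.~Gupta, M.~Manceau, T.~Vaughan, M.~Khammash and T.~Stadler. The probability distribution of the reconstructed phylogenetic tree with occurrence data. \emph{J. Theoret. Biol.} \textbf{488} (2020).

\bibitem[King et al.(2024)]{KLI24}
A.~A. King, Q.~Lin and E.~L. Ionides. Exact phylodynamic likelihood via structured Markov genealogy processes. arXiv:2405.17032 (2024).

\bibitem[Lambert(2010)]{Lam10}
A.~Lambert. The contour of splitting trees is a L\'evy process. \emph{Ann. Probab.} \textbf{38} (2010).

\bibitem[Lambert et al.(2014)]{LAS14}
A.~Lambert, H.~K. Alexander and T.~Stadler. Phylogenetic analysis accounting for age-dependent death and sampling with applications to epidemics. \emph{J. Theoret. Biol.} \textbf{352} (2014).

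\bibitem[Manceau et al.(2021)]{Man21}
M.~Manceau, A.~Gupta, T.~Vaughan and T.~Stadler. The probability distribution of the ancestral population size conditioned on the reconstructed phylogenetic tree with occurrence data. \emph{J. Theoret. Biol.} \textbf{509} (2021).

\bibitem[van der Meulen and Schauer(2020)]{MS20}
F.~van der Meulen and M.~Schauer. Automatic backward filtering forward guiding for Markov processes and graphical models. arXiv:2010.03509 (2020).

\bibitem[Rasmussen et al.(2011)]{Ras11}
D.~A. Rasmussen, O.~Ratmann and K.~Koelle. Inference for nonlinear epidemiological models using genealogies and time series. \emph{PLoS Comput. Biol.} \textbf{7} (2011).

\bibitem[Shtarkov(1987)]{Sht87}
Yu.~M. Shtarkov. Universal sequential coding of single messages. \emph{Probl. Inf. Transm.} \textbf{23} (1987).

\bibitem[Stadler(2010)]{Sta10}
T.~Stadler. Sampling-through-time in birth-death trees. \emph{J. Theoret. Biol.} \textbf{267} (2010).

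\bibitem[Stadler and Bonhoeffer(2013)]{SB13}
T.~Stadler and S.~Bonhoeffer. Uncovering epidemiological dynamics in heterogeneous host populations using phylogenetic methods. \emph{Phil. Trans. R. Soc. B} \textbf{368} (2013).

\bibitem[Vaughan et al.(2019)]{Vau19}
T.~G. Vaughan, G.~E. Leventhal, D.~A. Rasmussen, A.~J. Drummond, D.~Welch and T.~Stadler. Estimating epidemic incidence and prevalence from genomic data. \emph{Mol. Biol. Evol.} \textbf{36} (2019).

\bibitem[Zarebski et al.(2022)]{Zar22}
A.~E. Zarebski, L.~du Plessis, K.~V. Parag and O.~G. Pybus. A computationally tractable birth-death model that combines phylogenetic and epidemiological data. \emph{PLoS Comput. Biol.} \textbf{18} (2022).

\end{thebibliography}
\end{document}
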